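\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\pa{\partial}
\def\ad{\operatorname{ad}}
\def\g{\mathfrak g}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\W{\mathcal W}
\def\FF{\mathbb F}
\def\Gr{\mathrm{Gr}}

\begin{document}

\title{B\"acklund Transformations for Integrable Hierarchies: classification for all affine Toda models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the B\"acklund transformations of the affine Toda equations for every affine Lie algebra, twisted or not. Any finite number of auxiliary fields and derivatives is allowed, and no Lagrangian or gauge form is assumed. Each transformation turns out to be a rational gauge transformation followed by a point transformation, and therefore extends to all positive and negative flows of the associated mKdV hierarchy. The transformations are labelled by spectral points and dominant coweights, which give a sharp lower bound on the number of unknown functions. The minimum is $6,16,16,27,58$ for $G_2,F_4,E_6,E_7,E_8$. Transformations without auxiliary fields exist only for $A_l^{(1)}$, and models based on different affine algebras are never B\"acklund related.
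\end{abstract}

\section{Introduction}

The sinh-Gordon and mKdV equations are two flows of one hierarchy built on $\hat{sl}(2)$. Any affine Lie algebra gives such a hierarchy, with the affine Toda model as its first negative flow \cite{ds}. Gomes, Retore, Spano and Zimerman \cite{source} wrote the sinh-Gordon B\"acklund transformation as a gauge transformation and argued that it is {\it universal}, in the sense that one gauge matrix serves all odd flows. They worked out the times $t_3,t_5,t_7,t_{-3},t_{-5}$. Type II transformations and a general argument for $\hat{sl}(2)$ followed in \cite{grz}. The $A_l$ hierarchies were treated in \cite{cglz}, where gauge matrices of a prescribed graded form are sorted into types.

For other algebras the picture is less complete. The first order transformation of Fordy and Gibbons \cite{fg} belongs to $A_l^{(1)}$, and within a Lagrangian ansatz for defects no other algebra has one \cite{bcz}. Auxiliary fields made it possible to reach the Tzitz\'eica model \cite{cz} and the $B$, $C$, $D$ series \cite{bb}. Rational gauge transformations come from the dressing method \cite{zs,tu} and have been worked out for the classical series, see for instance \cite{zhou}. Geometrically they are Hecke modifications \cite{loz}. All these constructions start from an assumed form of the answer. In the opposite direction, there are classifications of certain rank one transformations of scalar equations \cite{ci}, and necessary conditions for two evolution equations to be B\"acklund related \cite{im}.

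Here we remove the assumption on the form. We prove that {\it every} B\"acklund transformation of an affine Toda model is a gauge transformation, up to a point transformation, and is therefore universal. We list the transformations and find how many unknown functions each one needs. To our knowledge this converse and the sharp bound are new. The construction of the gauge transformations themselves is the known dressing procedure.

The proof uses several earlier ideas. B\"acklund transformations are understood as finite-dimensional coverings \cite{kv}. They conjugate recursion operators \cite{ff}. A Lax pair can be sought inside the linearized equation \cite{hkp}. The coefficients of the dressing operator are coordinates on the jet space \cite{fefr}.

Section 2 recalls the hierarchies. In section 3 we describe the gauge transformations, check universality for all flows, and then state and prove the classification. Section 4 contains examples, among them the negative even mKdV flows which were left aside in \cite{source}.

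\section{The Generalized mKdV Hierarchies}

Consider an affine algebra of type $X_l^{(k)}$. Let $\g$ be the complex simple Lie algebra of type $X_l$, with Killing form $(\,,)$ and adjoint group $G$. Let $\sigma$ be the corresponding (twisted) Coxeter automorphism, $h$ its order, $\omega=e^{2\pi i/h}$, and $\g_j$ its $\omega^j$-eigenspace. In the principal gradation the loop algebra is
\be
\hat\g=\bigoplus_{j\in\mathbb Z}\g_jz^j,\qquad \lambda=z^h .
\ee
We use the following facts \cite{ds,kac}. The subalgebra $\g_0$ is abelian of dimension $r$, where $r+1$ is the number of nodes of the affine diagram. The sum $E\in\g_1$ of the Chevalley generators of grade one is regular semisimple. Its centralizer $\K$ is a $\sigma$-stable Cartan subalgebra with $\K\cap\g_0=0$, and it contains a regular element $F\in\g_{-1}$.

Thus $\g=\K\oplus\M$, where $\M=[E,\g]$ is the sum of the root spaces of $\K$. With the obvious notation $\M_0=\g_0$, and $\ad E:\M_j\to\M_{j+1}$ is bijective. The centralizer of $E$ in $G$ is the torus $S=\exp\ad\K$.

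A {\it series} will mean a formal Laurent series in $z^{-1}$, and its degree is the highest power of $z$ in it. We write $\langle X,X'\rangle$ for the constant term of $(X,X')$.

The field $\phi$ takes values in $\g_0$. The Lax operator shared by all flows is
\be
\nabla_x=\pa_x+\ad A_x,\qquad A_x=zE+\pa_x\phi .
\ee
Solving grade by grade \cite{ds}, one finds a unique $\Theta=\exp\ad\sum_{j\ge1}\theta_jz^{-j}$, with $\theta_j\in\M_{-j}$, such that
\be
\Theta^{-1}\nabla_x\Theta=\pa_x+\ad(zE+p),\label{dx}
\ee
where $p$ is a $\K$-valued series of negative degree. The linear part of the recursion is $[E,\theta_1]=-\pa_x\phi$ and $[E,\theta_{j+1}]=-\pa_x\theta_j$. Hence
\be
\theta_j=(-\ad E)^{-j}\pa_x^j\phi+\text{a polynomial in }\pa_x\phi,\dots,\pa_x^{j-1}\phi .\label{theta}
\ee

Suppose that a series $C$ of linear maps intertwines (\ref{dx}) with a similar operator $\pa_x+\ad(czE'+p')$, where $c$ is constant. Then
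\be
C\ad E=\ad(cE')\,C .\label{block}
\ee
Indeed, consider the block of $C$ between eigenvalues $e$ of $\ad E$ and $e'$ of $\ad E'$. The highest term of the intertwining equation says that $ce'-e$ kills the leading coefficient of this block.

The flows are the equations $[\pa_x+A_x,\pa_\tau+A_\tau]=0$. For $N\ge1$, the {\it positive flow} $(N,\epsilon)$ and the {\it negative flow} $(-N,\epsilon)$ are given by
\begin{align}
A_\tau&=(z^N\Theta\epsilon)_{\ge0}, && \epsilon\in\K_N,\label{pos}\\
A_\tau&=z^{-N}e^{-\ad\phi}\epsilon+D^{(-N+1)}+\dots+D^{(-1)}, && \epsilon\in\g_{-N}.\label{neg}
\end{align}
In (\ref{neg}) the $D^{(j)}\in\g_jz^j$ are obtained by successive integrations in $x$. As in \cite{source}, the integration constants are not fixed, so the $D^{(j)}$ are part of the solution.

The flow $(-1,F)$, whose time we call $t$, is the affine Toda equation
\be
\pa_x\pa_t\phi=[E,F_\phi],\qquad F_\phi=e^{-\ad\phi}F,\qquad A_t=z^{-1}F_\phi .\label{toda}
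\ee
On its solutions $\nabla_t=\pa_t+\ad A_t$ satisfies
\be
\Theta^{-1}\nabla_t\Theta=\pa_t+\ad q,\qquad \pa_xq=\pa_tp,\label{dt}
\ee
where $q$ is $\K$-valued of negative degree. The $\M$-part of $q$ vanishes because it obeys $\pa_xq_\M+[zE+p,q_\M]=0$. The second equation in (\ref{dt}) lists the conservation laws.

Conjugation by $e^{\ad\phi}$ turns the Toda pair into $\pa_t+z^{-1}F-\pa_t\phi$ and $\pa_x+ze^{\ad\phi}E$. Every statement about (\ref{toda}) therefore has a {\it mirror} version, in which $(x,z,E,\sigma,\phi)$ is exchanged with $(t,z^{-1},F,\sigma^{-1},-\phi)$.

\section{B\"acklund Transformations}

\subsection{Gauge transformations and universality}\label{sgauge}

For a coweight $\mu\in\K$, let $\Gr^\mu$ be the $G[[s]]$-orbit of the lattice $s^\mu\g[[s]]\subset\g((s))$. For any $U\in G((s))$, the lattice $U^{-1}\g[[s]]$ lies in $\Gr^\mu$ for exactly one dominant $\mu$. This orbit is a smooth irreducible variety of dimension $2\rho(\mu)$, where $2\rho$ is the sum of the positive roots \cite{zhu}.

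Choose nonzero numbers $b_1,\dots,b_m$ with distinct $h$-th powers, and nonzero dominant coweights $\mu_1,\dots,\mu_m$. Put
\be
Z=\prod_i\Gr^{\mu_i},\qquad \dim Z=\sum_i2\rho(\mu_i),
\ee
with $s=z-b_i$ in the $i$-th factor. Given $\Lambda=(\Lambda_i)\in Z$, we look for a rational $G$-valued function $U(z)$, regular away from the points $\omega^jb_i$, such that
\be
U(\omega z)=\sigma U(z)\sigma^{-1},\qquad U(\infty)=1,\qquad U^{-1}\g[[z-b_i]]=\Lambda_i .\label{U}
\ee

The $\Lambda_i$ and their $\sigma$-translates at the points $\omega^jb_i$ modify the trivial bundle $\g\times\mathbb P^1$ into a bundle of Lie algebras of degree zero. As a vector bundle it is trivial precisely when no nonzero section vanishes at $\infty$. This defines a Zariski open set $Z^\circ\subset Z$. On $Z^\circ$, let $U^{-1}X$ be the section with value $X$ at $\infty$. Then $U$ preserves brackets, has the prescribed lattices and depends regularly on $\Lambda$. It is unique by Liouville's theorem, and uniqueness gives the first condition in (\ref{U}).

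The set $Z^\circ$ is not empty, because it contains the point given by the $S$-valued function
\be
U_*(z)=\prod_{i=1}^m\prod_{j=0}^{h-1}\bigl(1-\omega^jb_i/z\bigr)^{-\sigma^j\mu_i}.
\ee
This is regular at $z=0$ since $\sum_j\sigma^j\mu_i\in\K_0=0$. Put $\gamma=U_*(0)\in S$. As $Z^\circ$ is connected, $U(0)$ always lies in the same component of $G^\sigma$ as $\gamma$. The identity component is $\exp\ad\g_0$, so we can locally define a $\g_0$-valued field $\phi^U$ by
\be
U(0)=e^{-\ad\phi^U}\,\gamma\,e^{\ad\phi}.\label{new}
\ee

Now let $\phi$ solve any of the flows, and let the lattices move so that
\be
(\pa_\nu+\ad A_\nu)\Lambda_i\subset\Lambda_i,\qquad \nu=x,\tau .\label{flat}
\ee
For $X\in\hat\g$, let $X^\sharp$ be the vector field on $Z$ generated by the Taylor series of $-X$ at the $b_i$. The map $X\mapsto X^\sharp$ preserves brackets. In coordinates $u$ on $Z$, (\ref{flat}) reads $\pa_\nu u=A_\nu^\sharp(u)$, and zero curvature makes this system compatible. Define $A_\nu^U$ by
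\be
U\ad A_\nu=\ad A_\nu^U\;U+\pa_\nu U .\label{gauge}
\ee
By (\ref{flat}) the new connection preserves $\g[[z-b_i]]$. It therefore has no poles except at $0$ and $\infty$, and $A^U_\nu\in\hat\g$. There are three cases.

\begin{itemize}
\item For $\nu=x$, the behaviour at $0$ and $\infty$ gives $A_x^U-zE\in\g_0$. Setting $z=0$ in (\ref{gauge}) and using (\ref{new}) gives $A_x^U=zE+\pa_x\phi^U$.

\item For a positive flow, let $\Theta^U$ be the dressing operator of $\phi^U$. By (\ref{block}), $(\Theta^U)^{-1}U\Theta$ fixes $E$. So it lies in $S$ and fixes $\epsilon$. Since $A_\tau^U$ is regular at $0$ and $U=1+O(z^{-1})$, we get $A_\tau^U=(z^NU\Theta\epsilon)_{\ge0}=(z^N\Theta^U\epsilon)_{\ge0}$.

\item For a negative flow, $A_\tau^U$ vanishes at $\infty$. By (\ref{new}), its leading term at $0$ is $z^{-N}e^{-\ad\phi^U}\gamma\epsilon$.
\end{itemize}

Thus {\it one transformation $\phi\mapsto\phi^U$ preserves every positive flow and takes every negative flow $(-N,\epsilon)$ to $(-N,\gamma\epsilon)$.} For $\epsilon\in\K$ we have $\gamma\epsilon=\epsilon$, so in particular the Toda equation is preserved. The inverse transformation is the same construction with $-\mu_i$ in place of $\mu_i$, so every local solution occurs as an image.

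Permutability also holds for all flows at once. Split the indices into two sets $I$ and $J$, and let $U_I$ be built from the lattices indexed by $I$. Then $UU_I^{-1}$ solves (\ref{U}) for the lattices $U_I\Lambda_j$, $j\in J$. Performing the two steps in either order thus produces $U$.

\subsection{The classification}

Write $\phi_k=\pa_x^k\phi$ and $\phi_{-k}=\pa_t^k\phi$ for $k\ge0$. Mixed derivatives are eliminated by (\ref{toda}). Primes refer to a second affine algebra with the same number $r$ of fields. A {\it B\"acklund transformation of rank $n$} is a system
\be
\pa_xy=\mathcal X,\qquad \pa_ty=\mathcal T,\qquad \phi'=\Phi,\qquad y=(y_1,\dots,y_n).\label{bt}
\ee
Here $\mathcal X,\mathcal T,\Phi$ are analytic functions, on a connected open set, of $x,t,y$ and finitely many $\phi_k$. We require that the equations for $y$ be compatible by virtue of (\ref{toda}) and that $\phi'$ solve the primed Toda equation. We also require that the components of all the $\phi'_k$ be functionally independent at fixed $x,t$. This last condition only excludes maps, such as a constant map, whose images obey further differential equations. The transformations of section \ref{sgauge} are of this form, with $y=u$ and $n=\dim Z$.

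\medskip\noindent
{\bf Theorem.} {\it Let (\ref{bt}) be a B\"acklund transformation of rank $n$. Then there is an isomorphism $\kappa:\g\to\g'$ with $\kappa\sigma=\sigma'\kappa$ and $\kappa E\in\mathbb CE'$. In particular the two affine algebras are isomorphic. On an open subset of the domain,
\be
\phi'=\kappa\,\phi^U+\mathrm{const}.\label{main}
\ee
Here $U$ is given by (\ref{U}) for some $m\ge0$, the $b_i$ are constant on each solution of (\ref{bt}), and the lattices $\Lambda_i\in\Gr^{\mu_i}$ are functions of $x,t,y$ and finitely many $\phi_k$ which obey (\ref{flat}) for $\nu=x,t$. Moreover
\be
n\ \ge\ \sum_{i=1}^m2\rho(\mu_i).\label{bound}
\ee
Every choice of the $(b_i,\mu_i)$ occurs with equality in (\ref{bound}).}

\medskip
Together with section \ref{sgauge}, this shows that every B\"acklund transformation of the Toda model extends to the whole hierarchy. The last sentence of the theorem has already been proved. For the rest, we locate the Lax connection inside the linearized equation and compare the two sides of (\ref{bt}).

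\subsection{The linearized equation}\label{slin}

Let $\FF$ be the algebraic closure of the field of meromorphic functions of $x,t,y$ and finitely many $\phi_k$ on the domain of (\ref{bt}). Any finitely many elements of $\FF$ are analytic functions on a smaller open set. The total derivatives $\pa_x,\pa_t$ are commuting derivations of $\FF$. Let $\FF_0$ be their common kernel.

Let $d$ be the differential at fixed $x,t$. It takes values in the $\FF$-space $\Omega_\FF$ whose basis consists of the $dy_i$ and the components of the $d\phi_k$. The total derivatives act on $\Omega_\FF$ and commute with $d$. By a {\it module} we mean an $\FF$-space with two commuting operators which obey the Leibniz rule for $\pa_x$ and $\pa_t$.

Let $\Omega$ and $\Omega'$ be the submodules spanned by the $d\phi_k$ and by the $d\phi'_k$. The first has codimension $n$. For a suitable fixed $k_0$, the $r(2k+1)$ independent components of the $d\phi'_j$ with $|j|\le k$ lie in the span of the $dy_i$ and the $d\phi_j$ with $|j|\le k+k_0$. So $\Omega'$ has finite codimension too.

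For $k\ge1$ and $H\in\g_0$, let $Y_{k,H}$ be the derivative with respect to $\phi_k$ in the direction $H$. By (\ref{theta}),
\be
Y_{k,H}\Theta=\Theta\ad\xi,\qquad \xi=z^{-k}(-\ad E)^{-k}H+\text{lower terms}.\label{xi}
\ee
These leading coefficients span $\M$, even when only large $k$ are used. The primed derivations are defined by completing the $d\phi'_k$ to a basis of $\Omega_\FF$. Everything in sections \ref{slin}--\ref{scons} therefore holds with the two sides interchanged.

Say that a series over $\FF$ has {\it finite order} if the differentials of its coefficients span a finite-dimensional space. Such a series is killed by $Y_{k,H}$ for large $k$. Expansions of rational functions have finite order, and the property is preserved by sums and products.

Let $V=\hat\g\otimes\FF$, which is a module under $\nabla_x,\nabla_t$. Let $\hat\M$ be the space of series whose coefficient of $z^j$ lies in $\M_j\otimes\FF$. It is a module under the operators (\ref{dx}) and (\ref{dt}), which we again call $\nabla_x,\nabla_t$. The projection
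\be
\pi X=(\Theta^{-1}X)_\M
\ee
commutes with $\nabla_x$, with $\nabla_t$, and with multiplication by series in $\lambda$.

\medskip\noindent
(A) {\it If a $\g$-valued series $X$ has finite order and $\pi X=0$, then $X=0$. No nonzero finite-dimensional subspace of $V$ is stable under $\nabla_x$, and none is stable under $\nabla_t$.}

Put $X_1=\Theta^{-1}X$, which is $\K$-valued. For large $k$ we have $Y_{k,H}X_1=-[\xi,X_1]$. The left side is $\K$-valued and the right side is $\M$-valued, so both vanish. By (\ref{xi}) the leading coefficient of $X_1$ commutes with $\M$, so it is zero. Next, $\nabla_x$ raises the degree of every nonzero element of $\hat\M$ by one. This gives the claim about $\nabla_x$, and the claim about $\nabla_t$ is its mirror version.

\medskip
The module $\Omega$ is generated by the forms $(H,d\phi)$, $H\in\g_0$, subject only to the linearized equation
\be
\pa_x\pa_t(H,d\phi)=([F_\phi,[E,H]],d\phi).
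\ee
In $V$ we have $\nabla_t\nabla_xH=[F_\phi,[E,H]]$. Hence $(H,d\phi)\mapsto H$ defines a module map $\iota:\Omega\to V$. For $k\ge1$ it sends $(H,d\phi_k)$ and $(H,d\phi_{-k})$ to
\be
\nabla_x^kH=z^k(\ad E)^kH+\cdots,\qquad \nabla_t^kH=z^{-k}(\ad F_\phi)^kH+\cdots ,\label{lead}
\ee
with grades in $[1,k]$ and $[-k,-1]$ respectively. So $\iota$ is injective, and an element of $\iota\Omega$ of positive degree has its leading coefficient in $\M\otimes\FF$.

\medskip\noindent
(B) {\it The space $\iota\Omega$ has finite codimension in $\iota\Omega+\lambda\iota\Omega$.}

Let $V_k$ be the part of $V$ with grades in $[-k,k]$. Since $\g_{\pm h}=\g_0$, (\ref{lead}) gives $V_h\subset\iota\Omega+V_{h-1}$. Hence $\iota\Omega+V_h$ is a submodule. It contains $\lambda\g_0$, which generates $\lambda\iota\Omega$.

\medskip\noindent
(C) {\it For every nonzero polynomial $g\in\FF[\lambda]$ we have $V=\iota\Omega+gV$.}

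A linear form on $V$ is $\langle R,\cdot\,\rangle$, where $R=\sum R_jz^j$ may be infinite in both directions. Suppose that it kills $\iota\Omega+gV$. Then $R_0=0$, so $R=R_-+R_+$ with negative and positive grades respectively.

Suppose that $\pi R_-$ has a leading term $\zeta z^{-k}\ne0$. The $\K$-part of $\Theta^{-1}\nabla_x^kH$ is $\pa_x^k(\Theta^{-1}H)_\K$, which has degree at most $0$. It does not contribute to the pairing with $R_-$, and therefore
\[
0=\langle R_-,\nabla_x^kH\rangle=(\zeta,(\ad E)^kH)\qquad\text{for all }H\in\g_0 .
\]
This is impossible, because $\M_{-k}$ and $\M_k$ are dual. So $\pi R_-=0$. Now $gR=0$ shows that $gR_-=-gR_+$ is a Laurent polynomial, and it is killed by $\pi$. It vanishes by (A), so $R=0$.

\subsection{Comparison of the two sides}

The span of $d\FF_0$ is a sum of one-dimensional submodules. By (A) it meets $\Omega$ and $\Omega'$ trivially. It is therefore finite-dimensional, and {\it every series over $\FF_0$ has finite order}. Let $\W$ be the quotient of $\Omega_\FF$ by this span. It contains $\Omega$ with codimension at most $n$, and $\Omega'$ with finite codimension.

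\medskip\noindent
(D) {\it There is a module isomorphism $B:\hat\M\to\hat\M'$ such that $B$ and $B^{-1}$ raise degrees by a bounded amount, and $B\pi\iota=\pi'\iota'$ on $\Omega\cap\Omega'$.}

Let $\Psi=\FF((\pa_x^{-1}))$ be the skew field of pseudodifferential operators. The operator $\nabla_x$ is invertible on $\hat\M$ and raises degrees by one, so $\Psi$ acts on $\hat\M$ through $\pa_x\mapsto\nabla_x$. For every $k\in\mathbb Z$, the leading coefficients of the $\nabla_x^k\pi H$ fill $\M_k$. Hence $\pi$ takes a basis of $\g_0$ to a $\Psi$-basis of $\hat\M$.

The span $\Omega^+$ of the $d\phi_k$, $k\ge0$, is the free $\FF[\pa_x]$-module on the components of $d\phi$. Thus $\pi\iota$ identifies $\Psi\otimes\Omega^+$ with $\hat\M$, the tensor product being over $\FF[\pa_x]$. The quotient $\W/\Omega^+$ is a torsion module, since $\W/\Omega$ is finite-dimensional and $\pa_xd\phi_{-k}$ involves only $d\phi_0,\dots,d\phi_{1-k}$. As $\Psi$ is flat over $\FF[\pa_x]$ and kills torsion, we obtain
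\be
\hat\M\cong\Psi\otimes\W\cong\hat\M' .
\ee
Let $B$ be the composite. It is $\Psi$-linear, which gives the bounds on degrees.

Let $j:\W\to\hat\M$ and $j'=Bj$ be the induced maps. An $\FF[\pa_x]$-linear map from $\Omega$ or $\W$ to $\hat\M$ is zero if it vanishes on $\Omega^+$. Applying this to $j-\pi\iota$ and to $\nabla_tj-j\pa_t$ shows that both are zero, and the same holds for $j'$. Finally, $\nabla'_tB-B\nabla_t$ is $\FF[\pa_x]$-linear and raises degrees by a bounded amount, so it is $\Psi$-linear. It vanishes on $j\W$, which contains a basis. This proves (D).

\subsection{Conservation laws and the spectral parameter}\label{scons}

We next show that $B$ respects multiplication by $\lambda$. The reason is that finitely many auxiliary fields can trivialize only finitely many conservation laws.

\medskip\noindent
(E) {\it In $\FF/\pa_t\FF$, the scalar coefficients of $q$ satisfy at most $n$ independent linear relations over $\FF_0$.}

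A relation has the form $\langle a,q\rangle=\pa_tg$, with $g\in\FF$ and $a\in\bigoplus_{j>0}\K_jz^j\otimes\FF_0$. Put $R=\Theta a$, so that $\nabla_tR=0$, and define $\psi$ by $\Theta^{-1}d\Theta=\ad\psi$. Differentiating (\ref{dt}) gives $dq=\Theta^{-1}dA_t+\pa_t\psi+[q,\psi]$. Since $dA_t=-[d\phi,A_t]$, the form $\eta=dg-\langle a,\psi\rangle\in\W$ satisfies
\be
\pa_t\eta=\langle R,dA_t\rangle\in\Omega,\qquad \iota(\pa_t\eta)=-[A_t,R]_0=-\nabla_tR_{>0}.
\ee
Glue $V$ and $\W$ along $\iota\Omega\cong\Omega$. The resulting module contains $V$ with codimension at most $n$, and its element $\eta+R_{>0}$ is killed by $\pa_t$.

Suppose that there are $n+1$ relations $a_i$ independent over $\FF_0$, and hence over $\FF$. A nontrivial $\FF$-combination of the $(\Theta a_i)_{>0}$ has a nonzero leading coefficient in $\K\otimes\FF$, so it is not in $\iota\Omega$. The $n+1$ corresponding elements $\eta+R_{>0}$ are therefore independent. Their span meets $V$ in a nonzero finite-dimensional $\nabla_t$-stable subspace, which contradicts (A).

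\medskip\noindent
(F) {\it Let $\ell:\FF/\pa_t\FF\to\FF_0$ be $\FF_0$-linear, and apply it to series coefficientwise. Then}
\be
B\,\ad\ell(q)=\ad\ell(q')\,B .\label{ell}
\ee

We adjoin primitives, as in the Kolchin--Ostrowski theorem \cite{kolchin}. Among the scalar coefficients of $q$ and $q'$, choose $Q_1,Q_2,\dots$ whose classes form an $\FF_0$-basis of the span of all these coefficients in $\FF/\pa_t\FF$. The classes stay independent over the kernel of $\pa_t$. To see this, take a shortest relation, make one coefficient equal to $1$, and apply $\pa_x$. Since $\pa_xQ_i\in\pa_t\FF$ by (\ref{dt}), the result is a shorter relation unless all the coefficients lie in $\FF_0$.

Introduce indeterminates $w_i$ with $\pa_tw_i=Q_i$. A polynomial in the $w_i$ which is killed by $\pa_t$ has degree zero. Otherwise the operators $\pa/\pa w_i$, which commute with $\pa_t$, would reduce it to one of degree one, and this would give a relation of the kind just excluded.

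There are $\K$- and $\K'$-valued series $w$ and $w'$ of negative degree with $\pa_tw=q$ and $\pa_tw'=q'$. Their coefficients are $\FF_0$-combinations of the $w_i$ plus elements of $\FF$. The operator
\be
\tilde B=e^{\ad w'}B\,e^{-\ad w}
\ee
commutes with $\pa_t$. In constant homogeneous bases its entries are polynomials in the $w_i$ killed by $\pa_t$, so they do not depend on the $w_i$. Apply the derivation $\delta=\sum\ell(Q_i)\,\pa/\pa w_i$. Since $\delta\tilde B=\delta B=0$, $\delta w=\ell(q)$ and $\delta w'=\ell(q')$, we obtain (\ref{ell}).

\medskip\noindent
(G) {\it The operator $f=B\lambda B^{-1}$ is multiplication by a series $f(\lambda')$ over $\FF_0$, and $h=h'$.}

Let $\hat\K$ be the space of series whose coefficient of $z^j$ lies in $\K_j\otimes\FF_0$. By (E), the relations involve only finitely many coefficients of $q$. Hence every $a\in\hat\K$ of sufficiently negative degree equals $\ell(q)$ for some $\ell$, and (F) gives $B(\ad a)B^{-1}\in\ad\hat\K'$. The same holds in the other direction, and degrees change by a bounded amount.

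Start from $a'\in\hat\K'$ of sufficiently negative degree, transport it to $\hat\K$, multiply by $\lambda$ and transport it back. This gives
\be
f\ad a'=\ad a'',\qquad a''\in\hat\K' .\label{mult}
\ee
The choice $a'=(z')^{1-kh'}E'$, with $k$ large, makes $\ad a'$ invertible on $\hat\M'$. So $f$ acts on the root space of each root $\alpha$ of $\K'$ as a series $f_\alpha$ over $\FF_0$, and $f_{-\alpha}=f_\alpha$. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, (\ref{mult}) gives
\[
(f_{\alpha+\beta}-f_\alpha)\,\alpha(a')+(f_{\alpha+\beta}-f_\beta)\,\beta(a')=0 .
\]
The admissible $a'$ span $\K'$ over the field of series, so $f_\alpha=f_\beta=f_{\alpha+\beta}$. The root system is irreducible, and hence all the $f_\alpha$ agree. Their common value preserves $\hat\M'$, so it is a series in $\lambda'$.

Comparing $f^k$ with $\lambda^k$ for large $k$ shows that $f$ has degree $h$ in $z'$. Thus $h'$ divides $h$, and by symmetry $h=h'$.

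\subsection{The gauge matrix}

{\it Rationality.} Put $P=\Omega\cap\Omega'$, which has finite codimension in both spaces. By (B) there are nonzero $\eta_1,\eta_2\in P$ with $\iota\eta_2=\lambda\iota\eta_1$. By (D) and (G),
\[
\pi'(\iota'\eta_2-f\,\iota'\eta_1)=0 .
\]
The series in brackets has finite order, so it vanishes by (A). Hence $f$ is a rational function of $\lambda'$. By symmetry its inverse function is also rational. Since $f$ has a pole at $\infty$, it follows that $f=f_1\lambda'+f_0$ with $f_0,f_1\in\FF_0$ and $f_1\ne0$.

Let $V_{\rm rat}=\FF(\lambda)V$. It consists of the rational $X(z)$ with $X(\omega z)=\sigma X(z)$. We claim that $\iota P$ spans $V_{\rm rat}$ over $\FF(\lambda)$. If not, some surjective $\FF[\lambda^{\pm1}]$-linear map $V\to\FF[\lambda^{\pm1}]$ would kill $\iota P$. It would send $\iota\Omega$ to a finite-dimensional space, contradicting (C) for $g=(\lambda-1)^k$ with $k$ large.

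Hence $B$ maps $\pi V_{\rm rat}$ onto $\pi'V'_{\rm rat}$. By (A) we obtain a module isomorphism
\be
K=\pi'^{-1}B\pi:V_{\rm rat}\to V'_{\rm rat},\qquad K\lambda=(f_1\lambda'+f_0)K .
\ee
Suppose that $f_0\ne0$. The operator $\nabla'_t$ is regular at $\lambda'=-f_0/f_1$, so the poles of $(\nabla'_t)^kKH$ at that point have order bounded in $k$. The poles of $\nabla_t^kH$ at $\lambda=0$ are then bounded too, contrary to (\ref{lead}). So $f_0=0$.

Put $z'=cz$, where $c\in\FF_0$ and $f_1c^h=1$. Then $K$ is $\FF(\lambda)$-linear. It extends to an invertible rational matrix $K(z):\g\to\g'$ which intertwines the two connections and satisfies $K(\omega z)=\sigma'K(z)\sigma^{-1}$.

\medskip\noindent
{\it The Lie bracket.} The series $C=\Theta'^{-1}K\Theta$ satisfies (\ref{block}). Comparing eigenvalues gives $c\in\mathbb C$. Take $Y=Y_{k,H}$ with $k$ so large that $YK=0$, and write $Y\Theta'=\Theta'\ad\xi'$. Then
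\be
YC=C\ad\xi-\ad\xi'\;C .
\ee
The maps $C$, $YC$, $\ad\xi_\K$ and $\ad\xi'_{\K'}$ preserve the eigenvalue of $\ad E$ or of $\ad(cE')$. Every block of $\ad\xi_\M$ and of $\ad\xi'_{\M'}$ changes it. Therefore
\[
C(\ad\xi_\M)C^{-1}=\ad\xi'_{\M'} .
\]
By (\ref{xi}) the $\xi_\M$ span $\M$ over the field of series, and $\M$ generates $\g$. So $C$ conjugates $\ad\g$ into $\ad\g'$ over that field, and the same is true of $K$. The dimensions are equal, and hence
\be
K(\ad X)K^{-1}=\ad(U_1X)
\ee
defines a rational Lie algebra isomorphism $U_1(z):\g\to\g'$. Since $[\nabla,\ad X]=\ad(\nabla X)$, it intertwines the connections. It also satisfies $U_1(\omega z)=\sigma'U_1(z)\sigma^{-1}$.

\medskip\noindent
{\it The singularities.} By (\ref{block}), the isomorphism $\Theta'^{-1}U_1\Theta$ sends $E$ to $cE'$. It therefore sends each root vector $E_\alpha$ of $\K$ to a root vector of $\K'$ multiplied by a series $C_\alpha$. As it preserves brackets, $\deg C_\alpha$ is odd and additive in $\alpha$. By equivariance this function is $\sigma$-invariant. So it is given by an element of $\K_0=0$, and $U_1$ is regular and invertible at $\infty$. The mirror argument gives the same conclusion at $0$.

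The value $\kappa=U_1(\infty)$ satisfies $\kappa\sigma=\sigma'\kappa$ and $\kappa E=cE'$. Only finitely many isomorphisms do so, because the group of automorphisms which commute with $\sigma$ and fix $E$ has Lie algebra $\K_0=0$. Hence $\kappa$ is constant.

Put $U=\kappa^{-1}U_1$. It is $G$-valued, since $U(\infty)=1$. If $U$ has a pole at $z=b$, then $b\in\FF_0$. Otherwise $\pa_xU$ or $\pa_tU$ would have a pole of higher order than the other terms of the intertwining equation. Choose one pole $b_i$ from each orbit of $z\mapsto\omega z$, and define $\Lambda_i$ and $\mu_i$ by (\ref{U}). The primed connection is regular at $b_i$, so (\ref{flat}) holds.

By section \ref{sgauge}, the time components of the connections now give
\[
c^{-1}e^{-\ad\phi'}F'=e^{-\ad\kappa\phi^U}\kappa F .
\]
Since $\ad F'$ is injective on $\g'_0$, the difference $\phi'-\kappa\phi^U$ is constant. This proves (\ref{main}).

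\subsection{The rank}

Let $u^i\in\FF$ be the coordinates of $\Lambda$ in a chart of $Z$. Since $\dim\W/\Omega\le n$, the bound (\ref{bound}) follows once the $du^i$ are shown to be independent in $\W/\Omega$.

Let $T$ be the tangent space of $Z$ at $\Lambda$, taken over $\FF$. Linearizing $\pa_\nu u=A_\nu^\sharp(u)$ makes it a module, with $\nabla_\nu=\pa_\nu-\pa A_\nu^\sharp/\pa u$. The map $V\to T$, $X\mapsto X^\sharp(\Lambda)$, is a module map because $\sharp$ preserves brackets. It kills $gV$ when $g$ is a high power of $\prod_i(\lambda-b_i^h)$. It is onto, because each $\Gr^{\mu_i}$ is an orbit and finite Taylor expansions at the $b_i$ can be prescribed independently. By (C), the vectors $H^\sharp$ with $H\in\g_0$ generate $T$ as a module.

For $\zeta\in T^*$ put $\eta_\zeta=\sum\zeta_i\,du^i\in\W$. Since $db_i=0$ in $\W$,
\be
\pa_x\eta_\zeta=\eta_{\nabla_x\zeta}+\zeta\bigl((d\phi_1)^\sharp\bigr),\qquad
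\pa_t\eta_\zeta=\eta_{\nabla_t\zeta}-\zeta\bigl([d\phi_0,A_t]^\sharp\bigr).\label{rk}
\ee
Hence $\mathcal N=\{\zeta:\eta_\zeta\in\Omega\}$ is a submodule of $T^*$. Only finitely many $d\phi_k$ occur in the forms $\eta_\zeta$ with $\zeta\in\mathcal N$.

If the largest index $k$ that occurs were positive, then $d\phi_{k+1}$ would appear on the left of the first equation in (\ref{rk}) and not on the right. If the smallest index $k$ were at most zero, then $d\phi_{k-1}$ would do the same in the second equation. So $\eta_\zeta=0$ for all $\zeta\in\mathcal N$.

The first equation now gives $\zeta(H^\sharp)=0$ for all $H\in\g_0$. Thus the submodule $\mathcal N$ annihilates a generating set of $T$, and so $\mathcal N=0$. This completes the proof of the theorem.

\section{Examples}

\subsection{The mKdV hierarchy}

For $\hat{sl}(2)$ take $E=F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and write the field as $\phi H$ with $H=\mathrm{diag}(1,-1)$. One point $b=\beta/2$ with the fundamental coweight gives $Z=\mathbb P^1$ and, projectively,
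\be
U=\begin{pmatrix}1&-\frac{\beta}{2z}e^{-\chi}\\[2pt]-\frac{\beta}{2z}e^{\chi}&1\end{pmatrix},\qquad \chi=\phi+\phi^U,\qquad \gamma=\mathrm{Ad}\,E .
\ee
This is the matrix of \cite{source}, written in the principal gradation. Condition (\ref{flat}) says that the kernel of $U(b)$, which is spanned by $(1,e^\chi)^T$, is parallel. All components of the transformation, for all flows, are thus contained in
\be
\pa_\nu\chi=\bigl[\,2(A_\nu)_{11}+(A_\nu)_{12}\,e^{\chi}-(A_\nu)_{21}\,e^{-\chi}\,\bigr]_{z=\beta/2}.\label{ric}
\ee
For $\nu=x$ and $\nu=t$ this gives $\pa_x(\phi-\phi^U)=-\beta\sinh\chi$ and $\pa_t\chi=\frac4\beta\sinh(\phi^U-\phi)$.

The odd flows with $\epsilon=E$ are preserved. The negative even flows have $\epsilon$ proportional to $H$, and $\gamma H=-H$. Hence {\it the type I transformation reverses every negative even time}. An even number of steps preserves these flows, and so does one step followed by $\phi\mapsto-\phi$.

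For the vacuum $\phi=0$ we have $A_\tau=z^NE$, with $N$ odd and of either sign. Then (\ref{ric}) with $\beta=2k$ gives $\tanh(\phi^U/2)=\mathrm{const}\cdot e^{2kx+2k^N\tau}$. With two points, $U$ depends on $x$ and $\tau$ only through two such exponentials. So the step from one soliton to two has the same form for every odd $N$. This includes the negative values, which were not verified in \cite{source}.

\subsection{The least rank}

Call a transformation nontrivial if $m\ge1$. By (\ref{bound}), the least rank $n_{\min}$ of a nontrivial transformation is the least coefficient of a simple root in $2\rho$. It depends only on the type $X_l$ of $\g$, and not on the twist. The tables of \cite{bourbaki} give
\begin{center}
\begin{tabular}{c|ccccccccc}
$\g$&$A_l$&$B_l\ (l\ge2)$&$C_l\ (l\ge3)$&$D_l\ (l\ge4)$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\\hline
$n_{\min}$&$l$&$2l-1$&$2l$&$2l-2$&$6$&$16$&$16$&$27$&$58$
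\end{tabular}
\end{center}
When the $r$ components of $\phi'$ are among the unknowns $y$, at least $n_{\min}-r$ auxiliary fields are needed. This number is $10$, $20$ and $50$ for $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. For the Tzitz\'eica model $A_2^{(2)}$ it is $1$, the number used in \cite{cz}.

\subsection{No auxiliary fields}

A transformation without auxiliary fields has $y=\phi'$, so it is nontrivial and $n=r$. We always have $r\le l\le n_{\min}$. The first inequality is strict for twisted algebras, and the second is strict unless $\g=A_l$. So such a transformation exists only for $A_l^{(1)}$. It then has a single point $b$, carrying the first or the last fundamental coweight, and $Z=\mathbb P^l$.

The matrices $U=1-z^{-1}J$, with $J\in\g_{-1}$ and $J^{l+1}=b^{l+1}$, form an $l$-dimensional family whose determinants have a simple zero at $b$. Since $\Lambda$ determines $U$, they fill a dense subset of $Z$ for one of the two coweights. Their inverses do so for the other. These are the type I matrices of \cite{cglz}, which yield the equations of \cite{fg}. Up to point transformations, {\it the Fordy--Gibbons transformation and its inverse are therefore the only ones without auxiliary fields}, among all affine Toda models.

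\section{Conclusions and Further Remarks}

The universality observed in \cite{source} holds for every B\"acklund transformation of every affine Toda model. The gauge form need not be postulated, because the linearized equation and its conservation laws force it. The resulting list is indexed by spectral points and dominant coweights, and the coweights fix the least number of unknown functions.

The affine algebra is itself a B\"acklund invariant. For example, no transformation of finite rank links the dual models $G_2^{(1)}$ and $D_4^{(3)}$, or $F_4^{(1)}$ and $E_6^{(2)}$.

The theorem is local and complex analytic, and it concerns transformations which keep $x$ and $t$ fixed. Real analytic transformations are covered by complexification, but we have not sorted them by reality conditions. The proof also uses the Toda flow in an essential way, so it makes no claim about transformations defined for a single positive flow only.

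\section*{References}
\begin{thebibliography}{99}
\bibitem{ds} Drinfeld VG and Sokolov VV (1985) J. Sov. Math. 30, 1975, sections 5 and 6
\bibitem{source} Gomes JF, Retore AL, Spano NI and Zimerman AH (2015) arXiv:1501.00865
\bibitem{grz} Gomes JF, Retore AL and Zimerman AH (2015) arXiv:1505.01024; (2016) arXiv:1610.02303
\bibitem{cglz} de Carvalho Ferreira JM, Gomes JF, Lobo GV and Zimerman AH (2020) arXiv:2010.03631
\bibitem{fg} Fordy AP and Gibbons J (1980) Commun. Math. Phys. 77, 21
\bibitem{bcz} Bowcock P, Corrigan E and Zambon C (2004) JHEP 0401, 056, hep-th/0401020
\bibitem{cz} Corrigan E and Zambon C (2009) J. Phys. A42, 475203, arXiv:0908.3126
\bibitem{bb} Bristow R and Bowcock P (2016) arXiv:1612.03002; Bristow R (2017) arXiv:1709.03927
\bibitem{zs} Zakharov VE and Shabat AB (1979) Funct. Anal. Appl. 13, 166; Mikhailov AV (1981) Physica D3, 73
\bibitem{tu} Terng C-L and Uhlenbeck K (2000) Commun. Pure Appl. Math. 53, 1, math/9805074
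\bibitem{zhou} Zhou Z-X (2009) arXiv:0911.1573; Terng C-L and Wu Z (2019) arXiv:1912.07046
\bibitem{loz} Levin AM, Olshanetsky MA and Zotov A (2003) Commun. Math. Phys. 236, 93; Ben-Zvi D and Nevins T (2008) arXiv:0807.4992
\bibitem{ci} Clelland JN and Ivey TA (2013) arXiv:1311.4016
\bibitem{im} Igonin S (2012) arXiv:1212.2199; Igonin S and Manno G (2018) arXiv:1804.04652
\bibitem{kv} Krasil'shchik IS and Vinogradov AM (1989) Acta Appl. Math. 15, 161
\bibitem{ff} Fokas AS and Fuchssteiner B (1981) Nonlinear Anal. 5, 423
\bibitem{hkp} Habibullin IT, Khakimova AR and Poptsova MN (2015) arXiv:1506.02563
\bibitem{fefr} Feigin B and Frenkel E (1995) Invent. Math. 120, 379
\bibitem{kac} Kac VG (1990) Infinite Dimensional Lie Algebras, 3rd edn, Cambridge University Press, chapters 8 and 14
\bibitem{zhu} Zhu X (2016) An introduction to affine Grassmannians and the geometric Satake equivalence, arXiv:1603.05593, section 2.1
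\bibitem{kolchin} Kolchin ER (1968) Amer. J. Math. 90, 1151
\bibitem{bourbaki} Bourbaki N (2002) Lie Groups and Lie Algebras, Chapters 4--6, Springer, Plates I--IX
\end{thebibliography}
\end{document}
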